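\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\rk}{\medskip\noindent{\sc Remark.} }
\setlist[enumerate]{label=(\alph*),topsep=2pt}

\begin{document}

\title{Kirkman Triple Systems with Subdesigns of All Large Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stinson asked for which $u$ and $v$ a Kirkman triple system KTS$(v)$ can contain a Steiner triple system STS$(u)$ as a subdesign. We prove that the elementary necessary conditions are sufficient whenever $u>1200$ or $v>7200$. This reduces the problem to an explicit finite list. We also complete the cases $v=2u+3$ and $u=7$, both left open by Dukes and Lamken. These proofs use Kirkman frames and a few small new designs. Finally, we show that for large $v$ the subdesign can be prescribed: if $v\equiv3\pmod 6$, then every STS$(u)$ with $2u+1\le v$ lies in some KTS$(v)$.
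\end{abstract}

\subjclass[2020]{05B07 (primary); 05B05 (secondary)}
\maketitle

\section{Introduction}

A \emph{Steiner triple system} STS$(v)$ consists of $v$ points and a family of triples, the \emph{blocks}, covering each pair of points once. If its blocks are partitioned into \emph{parallel classes}, each of which partitions the points, it is a \emph{Kirkman triple system} KTS$(v)$. A \emph{subdesign}, or sub-STS, is a set of points on which some of the blocks form a Steiner triple system. A subdesign of a KTS is a \emph{Kirkman subsystem} if it has a resolution whose classes lie in distinct classes of the KTS.

If a KTS$(v)$ has a proper sub-STS$(u)$, then
\begin{equation}\label{nec}
v\equiv 3\pmod 6,\qquad u\equiv 1\text{ or }3\pmod 6,\qquad v\ge 2u+1 .
\end{equation}
Determining when such a design exists is Problem 4 in Stinson's survey \cite{Survey}; see also \cite[Section 19.7]{CR}. Without resolvability, the corresponding question is answered by the theorem of Doyen and Wilson \cite{DW}.

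Rees and Stinson \cite{RS} determined the orders of Kirkman subsystems, and this settles the case $u\equiv3\pmod 6$, $v\ge 3u$. Mullin and Vanstone \cite{MV} and Mullin, Stinson and Vanstone \cite{MSV} treated $v=2u+1$ with a few possible exceptions. The closest earlier work is that of Dukes and Lamken \cite{DL}, who introduced Kirkman frames with sub-GDDs for this problem. They finished the case $v=2u+1$, and solved $v=2u+3$ apart from $u\in\{249,321,537\}$. They also covered $v=2u+w$ for $u\ge 24w^2+O(w)$, the range $v\ge 6u+3$, and two families near $v=3u$. This leaves open almost all pairs with $2u<v<3u$, and almost all with $u\equiv1\pmod 6$ and $3u<v<6u$. They noted that new ideas were probably required even to reach a finite list of exceptions. Our main result gives such a list.

\begin{thm}\label{main}
Let $u$ and $v$ satisfy \eqref{nec}. If $u>1200$ or $v>7200$, then there is a KTS$(v)$ with a sub-STS$(u)$.
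\end{thm}

In two families no exceptions remain.

\begin{thm}\label{max}
There is a KTS$(2u+3)$ with a sub-STS$(u)$ for every $u\equiv 3\pmod 6$. There is a KTS$(v)$ with a sub-STS$(7)$ for every $v\equiv3\pmod 6$, $v\ge15$.
\end{thm}

The new orders in the second statement are $v=27,33,39$, which are singled out as open in \cite[Section 6]{DL}. The same section points out that replacing a subdesign by another of the same order may destroy the resolution. So the existence question does not decide \emph{which} systems occur as subdesigns. For large $v$ we show that they all do.

\begin{thm}\label{any}
There is a constant $v_0$ such that, if $u$ and $v$ satisfy \eqref{nec} and $v\ge v_0$, then every STS$(u)$ is a subdesign of some KTS$(v)$.
\end{thm}

We do not prove that \eqref{nec} is sufficient for all small orders, and we give no value for $v_0$.

Section~\ref{prelim} sets up the recursive constructions, and Section~\ref{frames} supplies their ingredients. Maximum subdesigns are treated in Section~\ref{maximum}. The proofs of Theorems~\ref{main} and~\ref{max} are completed in Section~\ref{general}. Section~\ref{prescribed}, which can be read independently, proves Theorem~\ref{any}. The small designs are listed in the Appendix.

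\section{Preliminary results}\label{prelim}

\subsection{GDDs and frames}

A \emph{group divisible design} (GDD) has its points partitioned into \emph{groups}. Two points of different groups lie in exactly one block, and two points of the same group lie in none. Its \emph{type} lists the group sizes, in exponential notation. A $k$-GDD has all blocks of size $k$, and a TD$(k,n)$ is a $k$-GDD of type $n^k$. A resolvable TD$(3,n)$ is an RTD$(3,n)$.

A \emph{Kirkman frame}, or simply a \emph{frame}, is a $3$-GDD whose blocks are partitioned into \emph{holey classes}, each of which partitions the complement of one group. A group of size $h$ is missed by $h/2$ classes.

Following \cite{DL}, a frame has type $(g_1;h_1)\cdots(g_k;h_k)$ if its $i$th group has $h_i$ points, $g_i$ of which are \emph{distinguished}, and every block with two distinguished points has three. Thus the distinguished points carry a sub-GDD. We abbreviate
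\[
[x,y]=(6x;6y),
\]
add such pairs coordinatewise, and allow empty groups $[0,0]$.

\begin{thm}\label{known}
The following designs exist.
\begin{enumerate}
\item Frames of type $6^k$ for $k\ge4$ \cite{Frames}.
\item A KTS$(v)$ with a Kirkman subsystem of order $w$, whenever $v\equiv w\equiv3\pmod 6$ and $v\ge3w$ \cite{RS}.
\item Resolvable $3$-GDDs of types $6^k$ for $k\ge4$ and $12^k$ for $k\ge3$; see \cite{Rees,Handbook}.
\item An RTD$(3,n)$ for $n\neq2,6$, a TD$(5,n)$ for $n\ge4$ with $n\ne6,10$, and a TD$(6,n)$ for $n\ge5$ with $n\notin\{6,10,14,18,22\}$; see \cite{Handbook}.
\end{enumerate}
\end{thm}

We use Wilson's Fundamental Construction \cite{Wilson,Frames} in the form employed in \cite{DL}. Give each point of a GDD a \emph{weight} $(g;h)$. Suppose that for each block there is a frame whose type is the list of weights on that block. Then there is a frame whose type is the list of total weights of the groups. Points whose weight is not mentioned receive $[0,0]$, that is, they are deleted.

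A frame can also be \emph{inflated}, by replacing each point $p$ with $\{p\}\times\{0,\dots,m-1\}$ and each block with an RTD$(3,m)$. If the RTD contains the block $(0,0,0)$, a copy of the original design survives as a subdesign. In this way frames of type $[1,m]^k$ exist for $m\in\{3,5\}$ and $k\ge4$.

\subsection{Filling in holes}

Fix $\eps\in\{1,3\}$. A $D[a,b]$ is a KTS$(6b+3\eps)$ with a distinguished sub-STS$(6a+\eps)$. With
\[
u=6a+\eps,\qquad v=6b+3\eps,
\]
the conditions \eqref{nec} say exactly that $b\ge2a$. Unless $\eps$ is specified, each statement applies to both values. When $\eps=3$ we also use $D[0,-1]$, which is a single block of distinguished points.

Say that $[x,y]$ \emph{accepts} $[a,b]$ if some $D[x+a,y+b]$ has a Kirkman subsystem which, with the distinguished points that it contains, is a $D[a,b]$. The next lemma is the usual filling construction for frames.

\begin{lemma}\label{fill}
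Suppose there is a frame of type $[x_1,y_1]\cdots[x_k,y_k]$, that $[x_i,y_i]$ accepts $[a,b]$ for each $i<k$, and that a $D[x_k+a,y_k+b]$ exists. Then $\sum_{i<k}[x_i,y_i]$ accepts $[x_k+a,y_k+b]$. In particular, there is a $D[a+\sum_i x_i,\,b+\sum_i y_i]$. If $[x_k,y_k]$ accepts $[a,b]$ too, then so does $\sum_{i\le k}[x_i,y_i]$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_k$ be the groups. Adjoin a set $Z$ of $6b+3\eps$ points, $6a+\eps$ of them distinguished. For $i<k$, place the given design on $G_i\cup Z$ with its subsystem on $Z$, and delete that subsystem. There remain $3y_i$ classes on $G_i\cup Z$, which we join to the $3y_i$ frame classes missing $G_i$. There also remain $(|Z|-1)/2$ short classes, each partitioning $G_i$.

Place the last design on $G_k\cup Z$, matching distinguished points. Complete $3y_k$ of its classes by the frame classes missing $G_k$. Complete each of the other $(|Z|-1)/2$ by one short class from every $G_i$ with $i<k$. The result is a KTS having the last design as a Kirkman subsystem. Each block with two distinguished points has three, since this holds in every piece. For the final assertion, choose the last design to have its own subsystem on $Z$.
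\end{proof}

We call $[a,b]$ the \emph{hole} and $[x_k,y_k]$ the \emph{last group}. Any group may be chosen to be last.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item A $D[0,0]$ exists, and a $D[a,b]$ exists whenever $a\ge0$ and $b\ge6a+1$.
\item If a $D[a,b]$ exists and $y\ge2b+3$, then $[0,y]$ accepts $[a,b]$.
\item If $\eps=1$ and a $D[x,y]$ exists, then $[x,y]$ accepts $[0,0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \cite[Proposition 5.6]{DL}, which covers $v\ge6u+3$ for $u\equiv1\pmod6$ and $v\ge3u$ for $u\equiv3\pmod 6$. For (b), apply Theorem~\ref{known}(b) and replace the Kirkman subsystem by the $D[a,b]$. For (c), take a block containing both a distinguished and an undistinguished point.
\end{proof}

\section{Kirkman frames with $3$-GDD subdesigns}\label{frames}

We first show how to obtain a frame from a GDD that need not be one. The idea is that of Rees's product construction \cite{Rees}.

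\begin{lemma}\label{twist}
Suppose a $3$-GDD with groups $G_1,\dots,G_k$, where $k\le5$, has its blocks partitioned into sets $\cC_1,\dots,\cC_k$, where $\cC_i$ avoids $G_i$ and covers every other point exactly three times. Then one can replace each point by three points, and each block by a TD$(3,3)$, so that the result is a frame.
\end{lemma}

\begin{proof}
Replace each point $p$ by $\{p\}\times\F_3$. Fix $i$. Assign pairwise independent linear forms on $\F_3^2$ to the at most four groups other than $G_i$, and let $\ell_p$ be the form assigned to the group of $p$. For each $p\notin G_i$, let $\sigma_p$ be a bijection from the three blocks of $\cC_i$ through $p$ to $\F_3$. For $B\in\cC_i$ and $z\in\F_3^2$, put
\[
B_z=\{(p,\ell_p(z)+\sigma_p(B)):p\in B\}.
\]
For fixed $B$, the nine triples $B_z$ form a TD$(3,3)$ on $B\times\F_3$. For fixed $z$, the triples $B_z$ with $B\in\cC_i$ partition the complement of $G_i\times\F_3$.
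\end{proof}

Every sub-GDD of the original design is tripled in this process. The next lemma lists the ingredients that we need.

\begin{lemma}\label{ingr}
There are frames of the following types:
\begin{enumerate}
\item $[g,2g]^k[0,g(k-1)]$, for $g=1$, $k\ge4$ and for $g=2$, $k\ge3$;
\item $[1,2]^k[0,s]$, for $k\in\{4,5\}$ and $s\in\{0,1\}$;
\item $[1,3]^5$, and $[1,3]^3[t,3][0,s]$ for $t\in\{0,1,2\}$ and $s\in\{0,3\}$;
\item $[1,5]^4[t,r][0,s]$, for $t\in\{0,1\}$, $t\le r\le t+4$ and $0\le s\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Deleting from a KTS$(9)$ a point outside a given block leaves a frame of type $(1;2)^3(0;2)^1$. Take a resolvable $3$-GDD of type $(6g)^k$, and extend each of its $3g(k-1)$ classes by a new point. Give the old points weight $(1;2)$ and the new points weight $(0;2)$.

(b) Type $[1,2]^5$ is in \cite[Lemma 3.7]{DL}, and the other three are in the Appendix.

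(c) Types $[1,3]^4$ and $[1,3]^5$ come from inflation. For $[1,3]^4[0,3]$, take the $4$-GDD of type $3^5$ obtained by deleting a point from the affine plane of order $4$. Give weight $[1,1]$ to the points of one block and $[0,1]$ to all other points, and use Theorem~\ref{known}(a). For $t\in\{0,2\}$, the Appendix gives $3$-GDDs of types $6^4$ and $6^5$ satisfying the hypothesis of Lemma~\ref{twist}. Each has sub-GDDs of types $2^3$ and $2^34^1$, lying in three and four groups respectively. Apply that lemma.

(d) Fix a block $B$ of a TD$(6,5)$. Keep $r$ points of the fifth group, including the point of $B$ exactly when $t=1$. Keep $s$ points of the sixth group, none of them on $B$. Every block now has at least four points. Give weight $[1,1]$ to the remaining points of $B$ and $[0,1]$ to the others, and use Theorem~\ref{known}(a).
\end{proof}

The frame of type $[1,2]^4=(6;12)^4$ is the one whose absence is noted in \cite[Section 3]{DL}.

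\section{Maximum subdesigns}\label{maximum}

The next result, with $\eps=3$, contains the first statement of Theorem~\ref{max}.

\begin{prop}\label{two}
A $D[x,2x]$ exists for all $x\ge0$, and $[x,2x]$ accepts $[0,0]$ for all $x\ge2$.
\end{prop}

\begin{proof}
For $\eps=1$, this is the solution of the case $v=2u+1$ in \cite[Theorem 1.1]{DL}, together with Lemma~\ref{basic}(c).

Let $\eps=3$. The designs with $x\le1$ are in \cite[Lemma 4.6]{DL}. By \cite[Theorem 3.6]{DL}, a frame of type $(3;6)^{2x+1}$ exists for every $x\ge2$ outside $\{41,43,53,55,69,89\}$. Adjoin three points and fill each group with a KTS$(9)$ in which the new points form one block and the distinguished points form another. This gives a $D[x,2x]$ with the required Kirkman subsystem of order $9$.

The six remaining values are $x=4n+p$ with
\[
(n,p)=(9,5),\ (9,7),\ (12,5),\ (13,3),\ (16,5),\ (21,5).
\]
In a TD$(5,n)$, give weight $[1,2]$ to four whole groups and to $p$ points of the fifth. Lemma~\ref{ingr}(b) yields a frame of type $[n,2n]^4[p,2p]$. All of its groups accept $[0,0]$, so Lemma~\ref{fill} applies.
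\end{proof}

We shall also need some larger holes. Put
\[
\mathcal H=\begin{cases}\{[0,0],[1,2],[2,4]\}&\text{if }\eps=1,\\ \{[0,0],[0,-1],[2,4]\}&\text{if }\eps=3.\end{cases}
\]
The second coordinates in $\mathcal H$ represent all residues modulo $3$, and a $D[\alpha,\beta]$ exists for each $[\alpha,\beta]\in\mathcal H$.

\begin{lemma}\label{holes}
Let $n\ge6$ be even. Then $[n,2n]$ accepts $[0,n-2]$, and $[n,3n]$ accepts every member of $\mathcal H$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{fill}, with hole $[0,0]$, to the following frames from Lemma~\ref{ingr}(a):
\[
[2,4]^{n/2}[0,n-2],\qquad [0,n][2,4]^{n/2+1},\qquad [0,n][1,2]^{n+1}.
\]
In each, the last group is the last one written, and the third frame is used only when $\eps=1$. The other groups accept $[0,0]$ by Proposition~\ref{two} and Lemma~\ref{basic}. This shows that $[n,2n]$ accepts $[0,n-2]$, and that $[n,3n]$ accepts $[2,4]$ and, when $\eps=1$, also $[1,2]$.

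By \cite[Theorem 5.7]{DL}, a KTS$(18n+3)$ exists with a sub-STS$(6n+1)$, and one exists with a sub-STS$(6n+3)$. The first gives the hole $[0,0]$ for $\eps=1$. The second gives the hole $[0,-1]$ for $\eps=3$, by taking any block of the subdesign.

It remains to treat $[0,0]$ for $\eps=3$. Inflate a KTS$(6n+3)$ by an RTD$(3,3)$ containing $(0,0,0)$, and add the fibres as one more class. This is a $D[n,3n]$, and the nine points above any block form the required subsystem.
\end{proof}

\section{More general subdesigns}\label{general}

\subsection{Orders between $2u$ and $3u$}

\begin{prop}\label{gap}
A $D[a,2a+e]$ exists if $a\ge30$ and $0\le e\le7$, and also if $a\ge50$ and $0\le e\le12$.
\end{prop}

\begin{proof}
Write $a=4n+p$, where $2\le p\le n$, $e\le n$ and a TD$(6,n)$ exists. The choices $n=7,8,9,11$ cover $30\le a\le55$. The choice $n=12$ and the odd values $n\ge13$ cover $a\ge50$.

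Give weight $[1,2]$ to four whole groups and to $p$ points of the fifth, and weight $[0,1]$ to $e$ points of the sixth. Lemma~\ref{ingr}(b) yields a frame of type $[n,2n]^4[p,2p][0,e]$. Fill it using the hole $[0,0]$, Proposition~\ref{two} and Lemma~\ref{basic}(a).
\end{proof}

\rk This settles $v=2u+w$ for every admissible $w\le45$ once $u\ge181$. The bounds in \cite{DL} are $u\ge2551$ for $w=7$ and $u\ge21429$ for $w=9$.

\begin{prop}\label{low}
If $a\ge50$ and $2a\le b\le3a-32$, then a $D[a,b]$ exists.
\end{prop}

\begin{proof}
Put $e=b-2a$, so that $e\le a-32$. By Proposition~\ref{gap} we may assume $e\ge13$.

Suppose that $n\ge12$, $0\le p<n$ and $0\le f\le3(n-p)-2$. Then $f$ is a sum of $n-p$ terms from $\{0,1,3\}$. In a TD$(5,n)$, give weight $[1,2]$ to four whole groups and to $p$ points of the fifth. Give the other $n-p$ points weights $[0,0]$, $[0,1]$ or $[0,3]$ with total $[0,f]$. By Lemma~\ref{ingr}(a),(b), we obtain a frame of type
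\begin{equation}\label{type}
[n,2n]^4[p,2p+f].
\end{equation}

If $e\le28$, write $a=4n+p$ with $0\le p\le3$, so that $n\ge12$. Then $e\le3(n-p)-2$: this is immediate for $n\ge13$, and for $n=12$ we have $e\le19$. Fill \eqref{type} with $f=e$ and hole $[0,0]$. The last group needs a $D[p,2p+e]$, which exists by Lemma~\ref{basic}(a) because $e\ge4p+1$.

If $e\ge29$, then $a\ge61$. Write $a=4n+p$ with $n$ even and $0\le p\le7$, so that $n\ge14$. Again a $D[p,2p+e]$ exists. If $e\le3(n-p)-2$, proceed as before. Otherwise put $f=e-(n-2)$. Then
\[
0<2n-3p+1\le f\le 3n+p-30\le3(n-p)-2 .
\]
Fill \eqref{type} using the hole $[0,n-2]$, which $[n,2n]$ accepts by Lemma~\ref{holes}.
\end{proof}

\subsection{Orders near $3u$ and beyond}

Part (a) of the next lemma lets us cross the line $v=3u$. Its frame has two variable groups. One can be richer in distinguished points than the fixed groups, while the other has none.

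\begin{lemma}\label{mid}
Let $n\ge12$ be even, and let $a\ge2$.
\begin{enumerate}
\item Suppose that $a\le2n$ and that a $D[a,3n+\beta]$ exists for each $\beta$ with $-1\le\beta\le4$. Then a $D[3n+a,b]$ exists whenever $12n+14\le b\le15n$.
\item If $\eps=1$, then a $D[4n+a,b]$ exists whenever $12n+6a+1\le b\le15n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $[\alpha,\beta]\in\mathcal H$ with $\beta\equiv b\pmod 3$, and write $b=12n+3i+\beta$. Then $i\le n$. In both parts we weight a TD$(5,n)$, use the frames of Lemma~\ref{ingr}(c), and fill with the hole $[\alpha,\beta]$. By Lemma~\ref{holes}, $[n,3n]$ accepts this hole.

(a) Give three groups weight $[1,3]$. Give the points of the fourth group weights $[0,3]$, $[1,3]$ or $[2,3]$, with total $[a-\alpha,3n]$. Give $i$ points of the fifth group weight $[0,3]$. The frame has type
\[
[n,3n]^3\,[0,3i]\,[a-\alpha,3n].
\]
Since $b\ge12n+14$, we have $3i\ge12\ge2\beta+3$. So $[0,3i]$ accepts the hole by Lemma~\ref{basic}(b). The last group is filled by the given $D[a,3n+\beta]$.

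(b) Here $\beta=2\alpha$ and $3i+\beta\ge6a+1$, so $i\ge a-\alpha$. Give four groups weight $[1,3]$. In the fifth, give $a-\alpha$ points weight $[1,3]$ and a further $i-(a-\alpha)$ points weight $[0,3]$. The frame has type $[n,3n]^4[a-\alpha,3i]$. The last group needs a $D[a,3i+\beta]$, which Lemma~\ref{basic}(a) provides.
\end{proof}

\subsection{Smaller subdesigns}

We next prove the second statement of Theorem~\ref{max}.

\begin{prop}\label{fano}
For every $v\equiv3\pmod6$ with $v\ge15$, there is a KTS$(v)$ with a sub-STS$(7)$.
\end{prop}

\begin{proof}
The orders $15$, $21$ and $v\ge45$ appear in \cite{DL}, and the orders $27$ and $39$ are in the Appendix. For $v=33$, inflate a frame of type $2^4$ by the RTD$(3,4)$ with blocks $\{(x,y,z)\in(\Z_2^2)^3:x+y+z=0\}$. A subgroup of order $2$ above one block gives a sub-GDD of type $2^3$ in the resulting frame of type $8^4$. Adjoin a point $\infty$ and fill each group with a KTS$(9)$, so that each group of the sub-GDD forms a block with $\infty$.
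\end{proof}

\begin{prop}\label{high}
Let $\eps=1$. A $D[a,b]$ exists if $a\ge28$ and $b\ge5a$, and also if $a\ge200$ and $b\ge5a-36$.
\end{prop}

\begin{proof}
Suppose that $a=4n+p$, where $n\ge5$, $0\le5p<4n$ and a TD$(6,n)$ exists. We show that a $D[a,b]$ exists for all $b\ge20n+2p=5a-3p$.

A $D[1,5]$ exists by Proposition~\ref{fano}. Filling a frame of type $[1,5]^n$ therefore gives a $D[n,5n]$.

Give four groups of the TD weight $[1,5]$. Give the points of the sixth group weights $[0,s]$ with $s\le4$, having any desired total $[0,\sigma]$ with $0\le\sigma\le4n$. Weight the fifth group in one of two ways:
\begin{itemize}
\item give $p$ points weight $[1,2]$; or
\item give $p$ points weight $[1,5]$, and the rest weights $[0,r]$ with $r\le4$ and total $[0,p+1]$.
\end{itemize}
The second is possible because $p+1\le4(n-p)$. By Lemma~\ref{ingr}(d), there are frames of type $[n,5n]^4[p,c][0,\sigma]$ for $c=2p$ and for $c=6p+1$. Fill them with hole $[0,0]$, using Proposition~\ref{two} and Lemma~\ref{basic}. We obtain all $b$ with
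\[
20n+2p\le b\le24n+2p\qquad\text{or}\qquad 20n+6p+1\le b\le 24n+6p+1=6a+1 .
\]
Since $p\le n$, there is no gap between these intervals. Larger $b$ are covered by Lemma~\ref{basic}(a).

For the first assertion, take $n\in\{7,8\}$ with $p\le3$, or $n\ge9$ odd with $p\le7$. For the second, take $n$ odd with $12\le p\le19$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

If $u\le1200$ and $v>7200$, then $v\ge6u+3$ and Lemma~\ref{basic}(a) applies. So let $u=6N+\eps$ with $N\ge200$, and let $v=6M+3\eps$ with $M\ge2N$. We construct a $D[N,M]$.

\smallskip
\emph{Case 1: $M\le3N-32$.} Apply Proposition~\ref{low}.

\smallskip
\emph{Case 2: $3N-31\le M\le3N+27$.} Write $N=4n+\delta$ with $n$ even and $15\le\delta\le22$. Then $n\ge46$. Put $a=n+\delta$, so that $N=3n+a$ and $50\le a\le2n$. We have
\[
2a\le3n-1\qquad\text{and}\qquad 3n+4\le3a-32,
\]
so Proposition~\ref{low} supplies the designs required in Lemma~\ref{mid}(a). That lemma covers $M$, because $12n+14=3N-3\delta+14\le3N-31$ and $15n=3N-3\delta+3n\ge3N+72$.

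\smallskip
If $\eps=3$ and $M\ge3N$, Theorem~\ref{known}(b) applies. So from now on $\eps=1$.

\smallskip
\emph{Case 3: $3N+28\le M\le15(N-9)/4$.} Write $N=4n+a$ with $n$ even and $2\le a\le9$. Then $12n+6a+1\le3N+28$ and $15n\ge15(N-9)/4$, so Lemma~\ref{mid}(b) applies.

\smallskip
\emph{Case 4: $15(N-9)/4<M\le5N-37$.} Let $n$ be the largest even integer satisfying both $12n+14\le M$ and $3n\le N-2$. Put $a=N-3n\ge2$. We check the hypotheses of Lemma~\ref{mid}(a).

If $3(n+2)>N-2$, then $a\le7$ and $15n\ge5N-35>M$. Otherwise $12n\ge M-37>15N/4-71$. This gives $M\le12n+37\le15n$. As $N\ge200$, it also gives $18n\ge5N+1$, that is, $3n-1\ge5a$. In either event $a\le2n$ and $12n+14\le M\le15n$.

If $a\ge28$, we are in the second event, and the designs $D[a,3n+\beta]$ exist by Proposition~\ref{high}. If $a\le27$, then $3n-1\ge172>6a+1$, and they exist by Lemma~\ref{basic}(a).

\smallskip
\emph{Case 5: $M\ge5N-36$.} Apply Proposition~\ref{high}. \qed

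\section{Prescribed subdesigns}\label{prescribed}

We regard parallel classes as colours. A colouring of blocks is \emph{proper} if intersecting blocks have different colours. A colour is \emph{present} at a point if some block through the point has that colour, and \emph{absent} otherwise.

Our plan is to colour the given subdesign, then place and colour the blocks disjoint from it, and finally obtain all other blocks from a $K_4$-decomposition. The encoding of resolutions by such decompositions is taken from Keevash \cite{K2,K3}. Allsop and Glock \cite{AG} recently used a similar removal of a regular partial system to construct incomplete block designs, with no resolution required of the final design.

\subsection{Two tools}

Let $H=K_4$ have its vertices divided into parts, and let $G$ be a graph with corresponding parts $V_1,\dots,V_t$. Assume $G$ has no edges inside a part that corresponds to a single vertex of $H$. Let $\rho_{ij}$ be the density of $G$ between $V_i$ and $V_j$, or inside $V_i$ if $i=j$.

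Call $G$ \emph{divisible} if two conditions hold. First, its vector of edge counts, within and between parts, is an integer multiple of that of $H$. Second, each vertex's vector of degrees into the parts is an integer multiple of that of a corresponding vertex of $H$. Call $G$ \emph{$(\gamma,h)$-typical} if any $\ell\le h$ distinct vertices, from parts $V_{i_1},\dots,V_{i_\ell}$, have $(1\pm\gamma)|V_j|\rho_{i_1j}\cdots\rho_{i_\ell j}$ common neighbours in each $V_j$.

\begin{thm}[Keevash {\cite[Theorem 7.8]{K2}}, in the form of {\cite[Theorem 3.2]{K3}}]\label{keevash}
There is an absolute constant $h\ge3$ such that for each $\eta>0$ there is $\gamma>0$ for which the following holds when $v$ is large. Suppose that $v/10\le|V_i|\le v$ for all $i$, that $\rho_{ij}\ge\eta$ wherever $H$ has an edge, and that $G$ is divisible and $(\gamma,h)$-typical. Then $G$ decomposes into copies of $H$ that respect the parts.
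\end{thm}

The second tool is a special case of \cite[Theorem 1.3]{EGJ}.

\begin{thm}[Ehard, Glock and Joos]\label{egj}
For each $L$ there is $\theta\in(0,1)$ such that the following holds when $\Delta$ is large. Take a $4$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$, and a family of nonnegative weight functions. Suppose that the numbers of edges and of functions are bounded by a fixed polynomial in $\Delta$. Suppose that each function $\omega$ is supported on $\ell$-sets of pairwise disjoint edges, for some $\ell\le L$. Suppose also that, for $1\le j\le\ell$, its total weight $|\omega|$ is at least $\Delta^{j+1/2}$ times the weight of the sets containing any $j$ given edges. Then there is a matching whose $\ell$-subsets have weight $(1\pm\Delta^{-\theta})|\omega|/\Delta^\ell$ for every $\omega$.
\end{thm}

\subsection{Colouring the subdesign}

Let $(U,\cA)$ be an STS$(u)$, and let $C$ be a set of $r=(v-1)/2$ colours. Put
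\[
d=(u-1)/2,\qquad q=1-d/r,\qquad t=|\cA|/r .
\]
Asymptotic notation refers to $v\to\infty$ and is uniform in $u$ and $\cA$.

\begin{lemma}\label{colour}
Suppose $v/5\le u\le r$ and $v$ is large. Then $\cA$ has a proper colouring in which each colour $c$ is used $t_c\in\{\lfloor t\rfloor,\lceil t\rceil\}$ times, and such that for all $\ell\le h$:
\begin{enumerate}
\item given any $\ell$ points, $(q^\ell+o(1))r$ colours are absent at all of them;
\item given any $\ell$ colours, there are $(q^\ell+o(1))u$ points at which all of them are absent.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $d=\Theta(v)$ and $q\ge1/2$. Form a hypergraph on $\cA\cup(U\times C)$ with an edge $e(B,c)=\{B\}\cup(B\times\{c\})$ for each $B\in\cA$ and $c\in C$. Its degrees are at most $r$ and its codegrees are at most $1$. Its matchings are the proper partial colourings of $\cA$. Consider the following families of tuples of edges.
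\begin{enumerate}[label=(\roman*)]
\item For distinct points $x_1,\dots,x_\ell$: the tuples $(e(B_i,c))_{i\le\ell}$, where $c\in C$, $x_i\in B_i$ and the $B_i$ are pairwise disjoint.
\item For distinct colours $c_1,\dots,c_\ell$: the tuples $(e(B_i,c_i))_{i\le\ell}$, where the $B_i$ are distinct blocks, counted once for each point common to all the $B_i$.
\item For distinct colours $c',c$ and $1\le j\le3$: the tuples $(e(B,c'),e(B_1,c),\dots,e(B_j,c))$, where the $B_i$ are pairwise disjoint and each meets $B$ in one point.
\end{enumerate}
Up to factors $1+O(1/v)$, these families have sizes $rd^\ell$, $ud^\ell$ and $|\cA|\,d^j\,3!/(3-j)!$. So each family of $\ell$-tuples has size $\Theta(v^{\ell+1})$. In each, any $i\ge1$ given edges lie together in $O(v^{\ell-i})$ tuples. Weight a set of edges by the number of times its orderings occur in the family, and apply Theorem~\ref{egj} with $\Delta=r$.

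We obtain a proper partial colouring for which the following counts hold with error $O(v^{1-\theta})$. By (i), $r(d/r)^\ell$ colours are present at all of $\ell$ given points; only $O(1)$ colours occur on blocks containing two of these points. By (ii), $\ell$ given colours are all present at $u(d/r)^\ell$ points. In particular, every point lies in $O(v^{1-\theta})$ uncoloured blocks, and every colour is used $t+O(v^{1-\theta})$ times. Inclusion--exclusion gives (a) and (b). Applied to (iii), it shows that for any $c\neq c'$ there are $q^3t+O(v^{1-\theta})$ blocks of colour $c'$ with $c$ absent at all three points.

Let $\kappa=v^{1-\theta/2}$. Colour the $O(v^{2-\theta})$ uncoloured blocks one at a time. At each step use a colour that is absent at all three points and has been used fewer than $\kappa$ times in this phase. Only $o(v)$ colours reach this limit, and each point is involved in $o(v)$ steps. So (a) guarantees a choice.

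Fix targets $t_c\in\{\lfloor t\rfloor,\lceil t\rceil\}$ with sum $|\cA|$. Every colour is now within $O(\kappa)$ of its target. While some $c'$ is above its target and some $c$ is below, recolour with $c$ a block of colour $c'$ at whose points $c$ is absent. Avoid points already involved in $v^{1-\theta/4}$ such steps. There are $O(v\kappa)$ steps in all, so only $o(v)$ points must be avoided, and each lies in at most one block of colour $c'$. Each colour is involved in $O(\kappa)$ changes. Hence $q^3t-o(v)>0$ choices remain at every step.

Every point and every colour has been involved in $o(v)$ changes, so (a) and (b) still hold.
\end{proof}

\subsection{Proof of Theorem~\ref{any}}

If $u<v/5$, first embed the given system in an STS$(u')$ with $r-3\le u'\le r$, using the Doyen--Wilson theorem \cite{DW}. So we may assume $v/5\le u\le r$. Colour $\cA$ as in Lemma~\ref{colour}. Let $W$ be a set of $m=v-u$ new points, and put
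\[
k=r-u,\qquad s_c=2t_c-(u-v/3)\quad(c\in C).
\]
Then $m$ is even, $k\le3r/5$ and $m-1-2k=u\ge m/4$. Either $3\mid k$, or else $3\mid m$ and $k\equiv1\pmod3$.

A direct calculation gives $\sum_c s_c=mk/3$. So the mean $s$ of the $s_c$ is nonnegative, which says that $t\ge(u-v/3)/2$. The right side is an integer, and therefore every $s_c$ is nonnegative. Also $|s_c-s|<2$.

We shall construct a set of triples on $W$, no two sharing a pair, with each point in exactly $k$ triples. We shall also colour them properly, using colour $c$ exactly $s_c$ times. Given these, define a graph $G$ with parts $U,W,C$. Its edges are all pairs between $U$ and $W$, the uncovered pairs in $W$, and the pairs $xc$ with $x\in U\cup W$ and $c$ absent at $x$. The degrees into $(U,W,C)$ are
\[
(0,m,m/2)\ \text{ on }U,\qquad (u,u,u)\ \text{ on }W,\qquad (u-3t_c,\,2(u-3t_c),\,0)\ \text{ at }c\in C .
\]
The numbers of edges of types $UW,UC,WW,WC$ are $(um/2)(2,1,1,2)$. Thus $G$ is divisible for the $K_4$ having one vertex in $U$, two in $W$ and one in $C$. The relevant densities are at least $1/5$.

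Let $\gamma$ be given by Theorem~\ref{keevash} for $\eta=1/5$. If $G$ is $(\gamma,h)$-typical, it decomposes into copies of this $K_4$. Read each copy $\{x,w,w',c\}$ as a block $\{x,w,w'\}$ of colour $c$. Then every pair of $U\cup W$ is covered once and every colour is present once at every point, so we have the desired KTS$(v)$.

It remains to choose the coloured triples on $W=\Z_m$ so that $G$ is typical. Fix $\zeta>0$, sufficiently small in terms of $\gamma$ and $h$.

\smallskip
\emph{Case 1: $k\le\zeta v$.} If $k=0$, no triples are needed. Otherwise, greedily choose $\lfloor k/3\rfloor$ disjoint sets $\{x,y,x+y\}$ of three positive integers less than $m/3$, and take all translates of the blocks $\{0,x,x+y\}$. If $3\nmid k$, add the translates of $\{0,m/3,2m/3\}$. Every point now lies in $k$ triples.

Sauer and Spencer \cite{SS} proved that two graphs of order $n$, with maximum degrees satisfying $2\Delta_1\Delta_2<n$, can be placed edge-disjointly on one vertex set. Apply this to the intersection graph of our $rs$ triples and to a disjoint union of cliques of orders $s_c$. Here $\Delta_1\le3k$, and $\Delta_2\le s+1\le4s$ because $s\ge1/3$. Since $24k<r$, the placement exists, and it gives the required colouring.

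Each vertex of $G$ misses only $O(\zeta v)$ edges of types $WW$ and $WC$. By Lemma~\ref{colour} and the choice of $\zeta$, the graph $G$ is $(\gamma,h)$-typical.

\smallskip
\emph{Case 2: $k>\zeta v$.} Choose a uniformly random $k$-subset $K$ of $\{1,\dots,m/2-1\}$, and let $\Gamma$ be the $2k$-regular circulant graph on $W$ with differences $\pm K$. Independently join each $w\in W$ to a uniformly random $k$-subset of $C$, forming a bipartite graph $J$.

Fix at most $h$ vertices of $W\cup C$ and a pattern of adjacencies and non-adjacencies to them. In each part, the number of vertices with that pattern in $\Gamma\cup J$ is within $v^{2/3}$ of the value predicted by the densities, except with superpolynomially small probability. This follows from the standard bounded differences inequality for random subsets. For $\Gamma$, note that the differences $\pm(z-w_i)$ are all distinct for all but $O(1)$ vertices $z$, and that exchanging one element of $K$ changes the count by $O(1)$. Fix an outcome in which all these estimates hold.

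Each $c$ has degree $3s_c+O(v^{2/3})$ in $J$. While some $c'$ has degree above $3s_{c'}$ and some $c$ has degree below $3s_c$, replace an edge $wc'$ by a non-edge $wc$. There are $\Theta(v)$ choices for $w$ and only $O(v^{5/3})$ steps, so we can avoid every $w$ already used $v^{3/4}$ times. Afterwards each $w$ still has degree $k$, each $c$ has degree $3s_c$, and the pattern counts have changed by $o(v)$.

The graph $\Gamma\cup J$ is divisible for the $K_4$ having three vertices in $W$ and one in $C$. It is $(o(1),h)$-typical, with densities at least $\zeta$. Theorem~\ref{keevash} decomposes it, and the decomposition is the required set of coloured triples.

The $WW$ and $WC$ edges of $G$ are the non-edges of $\Gamma$ and $J$. Their common neighbourhoods in $W$ have the right sizes by the pattern counts, and common neighbourhoods in $U$ are given by Lemma~\ref{colour}(b). For common neighbourhoods in $C$, add one requirement to the random choice of $J$: the pattern counts should also hold inside each of the polynomially many sets of colours in Lemma~\ref{colour}(a). Those sets were fixed before $J$ was chosen, so the same concentration bound applies. Hence $G$ is $(\gamma,h)$-typical. \qed

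\section{Conclusion}

Stinson's problem is now finite. Any exception has $13\le u\le1200$ and $v\ge2u+5$, with $v<3u$ if $u\equiv3\pmod6$ and $v<6u+3$ if $u\equiv1\pmod6$. We know of no exception. The smallest pair not covered by the results proved or quoted here is $(u,v)=(13,33)$. The constructions of Section~\ref{general} succeed for many pairs below our bound, but a complete solution appears to need many more direct constructions.

Theorem~\ref{any} does not extend to partial triple systems, although Bryant and Horsley \cite{BH} showed that $v\ge2u+1$ is enough when no resolution is required. The obstruction is a parity count like Mann's for orthogonal mates \cite{Mann}.

Let $u\equiv4\pmod6$ with $u\ge10$. A maximum partial triple system on a $u$-set $U$ leaves $u/2+1$ pairs uncovered \cite{CR}. Suppose it lies in an STS$(2u+1)$, and let $W$ be the set of new points. If $\lambda$ blocks meet $W$ in exactly one point, then $\lambda\le u/2+1$, and counting pairs shows that $\lambda/3$ blocks lie inside $W$. Since $|W|$ is odd, every parallel class contains a block of one of these two kinds. But $4\lambda/3<u$, so the system is not resolvable. It would be interesting to know whether $v\ge2u+3$ suffices for partial systems when $v\equiv3\pmod 6$ is large.

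\section*{Appendix: Small direct constructions}

These designs were found and checked by hand. In the frames, the distinguished points are the unprimed finite points.

\subsection*{Frames of types $[1,2]^4[0,1]$ and $[1,2]^5[0,1]$}
For $k=4,5$, take $\Z_{6k}$, a primed copy of it, and six fixed points. Each residue class modulo $k$, taken in both copies, is a group, and the fixed points form one more group.

Complete each of the six listed pairs with its own fixed point. Together with the listed triples, they form a holey class, which is developed modulo $6k$. Each of the two extra blocks meets every residue modulo $3$. Their translates by multiples of $3$ form a class missing the fixed points, and adding $1$ and $2$ gives two more. One checks that every pure and mixed difference not divisible by $k$ occurs once.

\smallskip\noindent $k=4$.
Triples: $\{14,17,23\}$, $\{11,13,18\}$, $\{1,2',3'\}$, $\{5,10',19'\}$, $\{3,9',22'\}$, $\{7,14',17'\}$, $\{10,1',7'\}$, $\{22,11',21'\}$.\\
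Pairs: $\{21,15'\}$, $\{15,13'\}$, $\{9,18'\}$, $\{19,6'\}$, $\{6,23'\}$, $\{2,5'\}$.\\
Extra blocks: $\{0,1,11\}$, $\{0',2',7'\}$.

\smallskip\noindent $k=5$.
Triples: $\{3,21,24\}$, $\{1,7,9\}$, $\{14,27,28\}$, $\{4,23',26'\}$, $\{26,4',22'\}$, $\{19,6',12'\}$, $\{11,9',18'\}$, $\{22,8',19'\}$, $\{23,7',11'\}$, $\{18,17',24'\}$, $\{12,13',21'\}$, $\{29,1',3'\}$.\\
Pairs: $\{2,14'\}$, $\{13,16'\}$, $\{16,29'\}$, $\{6,27'\}$, $\{17,28'\}$, $\{8,2'\}$.\\
Extra blocks: $\{0,4,11\}$, $\{0',1',14'\}$.

\subsection*{A frame of type $[1,2]^4$}
Take $Q_8\times\Z_3$ and a primed copy, where $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$ is the quaternion group. The groups of the frame are the cosets of $\{\pm1\}\times\Z_3$, taken in both copies. For $z\in\Z_6$ put $i_z=((-1)^zi,\ z\bmod3)$, and define $j_z$ and $k_z$ likewise. Write $(x,y,z)$ for the block $\{i_x,j_y,k_z\}$, with primes indicating the second copy.

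The blocks of the frame are the left translates of
\[
(0,0,1),\quad(0,0',0'),\quad(0,1',2'),\quad(0,2',1')
\]
and of their cyclic shifts. We have $i_x^{-1}j_y=k_{y-x+3}$ and $j_y^{-1}i_x=k_{x-y}$, and the same identities with $i,j,k$ permuted cyclically. These show that every pure and mixed difference outside $\{\pm1\}\times\Z_3$ occurs once.

The blocks missing the identity coset arise from the twelve base blocks by adding a constant to all entries. They fall into six holey classes, each obtained by adding $0,2,4$ to one row below.
\[
\begin{array}{llll}
(2,1,1)&(1,2',3')&(1',0,2')&(2',1',0)\\
(1,0,0)&(0,2',1')&(3',1,2')&(2',3',1)\\
(0,0,1)&(1,3',2')&(2',1,3')&(1',2',0)\\
(1,2,1)&(0,1',2')&(1',1,1')&(0',0',0)\\
(1,1,2)&(0,0',0')&(2',0,1')&(1',1',1)\\
(0,1,0)&(1,1',1')&(0',0,0')&(3',2',1)
\end{array}
\]
Left multiplication by $i$, $j$ and $k$ gives the classes missing the other groups.

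\subsection*{The $3$-GDDs for Lemma~\ref{ingr}(c)}
The groups are $G_i=\{a_i,b_i,c_i,d_i,e_i,f_i\}$ for $i\in\Z_3$ and $G_3=\{1,\dots,6\}$. The second design also has $G_4=\{x_i,y_i:i\in\Z_3\}$. To \emph{develop} a block, add $0,1,2$ to its subscripts, fixing the points of $G_3$.

Both designs contain the sub-GDD $\cS$ of type $2^34^1$ with blocks
\[
\{1,a_i,b_{i+1}\},\quad\{2+i,b_i,a_{i+1}\},\quad\{2+i,a_i,a_{i+2}\},\quad\{2+i,b_{i+1},b_{i+2}\}\qquad(i=0,1,2).
\]

\noindent\emph{Type $6^4$.} Take $\cS$ and develop
\begin{gather*}
a_0c_1c_2,\ a_0d_1d_2,\ a_0e_1f_2,\ b_0e_1e_2,\ b_0f_1f_2,\ b_0c_1d_2,\ 1f_0e_1,\ 1d_0c_1,\ 2f_0d_1,\ 2e_0c_1,\\
3c_0f_1,\ 3d_0e_1,\ 4f_0c_1,\ 4e_0d_1,\ 5e_0a_1,\ 5c_0b_1,\ 5d_0f_1,\ 6a_0f_1,\ 6b_0d_1,\ 6c_0e_1.
\end{gather*}
Let $\cC_i$ consist of the blocks missing $G_i$. A point outside $G_i$ lies in nine blocks, six of which meet $G_i$, so the hypothesis of Lemma~\ref{twist} holds. There is a sub-GDD of type $2^3$ on $\{2,4\}$, $\{e_0,f_0\}$, $\{c_1,d_1\}$.

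\smallskip\noindent\emph{Type $6^5$.} The class $\cC_4$ is developed from
\[
1a_0b_1,\ a_0d_1d_2,\ b_0f_1f_2,\ 2c_0e_1,\ 3e_0c_1,\ 4d_0f_1,\ 5c_0a_1,\ 6b_0e_1,
\]
and the class $\cC_3$ is developed from
\[
c_0c_1d_2,\ e_0e_1f_2,\ x_0e_0a_1,\ x_0f_0a_2,\ x_0b_0d_1,\ y_0b_0c_1,\ y_0d_1b_2,\ y_0f_0a_1 .
\]
For $i\in\Z_3$, the class $\cC_i$ is obtained by adding $i$ to the subscripts in
\begin{gather*}
x_1a_1c_2,\ x_0e_1b_2,\ x_1c_1f_2,\ y_1a_1e_2,\ y_1c_1b_2,\ y_2d_1e_2,\ 1f_1d_2,\ 5e_1d_2,\ 6f_1c_2,\\
1x_2c_1,\ 2x_2d_1,\ 3x_0f_2,\ 4x_2e_1,\ 5x_0b_1,\ 6x_1d_1,\\
1y_0e_2,\ 2y_2f_1,\ 3y_2d_2,\ 4y_0c_2,\ 5y_1f_2,\ 6y_0a_2,
\end{gather*}
and then including the three blocks of $\cS$ that avoid both $G_i$ and the point $1$. There is a sub-GDD of type $2^3$ on $\{1,4\}$, $\{x_2,y_2\}$, $\{c_1,e_1\}$.

\subsection*{A KTS$(27)$ and a KTS$(39)$ with a sub-STS$(7)$}
Take $\Z_q$, a primed copy, and a point $\infty$. The base class consists of $\{\infty,0,0'\}$ and the distinct images of the blocks below under multiplication by $1,\mu,\mu^2$. Develop it modulo $q$.

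\smallskip\noindent
$q=13$, $\mu=3$: $\{1,3,9\}$, $\{7,8,11\}$, $\{4,6',12'\}$, $\{6,3',7'\}$.\\
$q=19$, $\mu=7$: $\{1,7,11\}$, $\{5,16,17\}$, $\{10,13,15\}$, $\{18,5',9'\}$, $\{2,3',10'\}$, $\{6,8',11'\}$.

\smallskip\noindent
In both designs, $\infty$ and the two copies of $\{1,\mu,\mu^2\}$ carry a sub-STS$(7)$.

\end{document}
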